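\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\hpi}{{\widehat\pi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\title{Quantitative uniqueness and nearly linear-time computation\\ of the Gaussian location NPMLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every fixed dimension, the nonparametric maximum likelihood estimator (NPMLE) of a Gaussian location mixture can be computed in nearly linear time. With high probability under a subgaussian mixing distribution, $n\operatorname{polylog}(n/\varepsilon)$ bit operations give the exact number of atoms, and every atom and weight to accuracy $\varepsilon$, with a certificate of correctness. The same holds, with no statistical model, for any dataset of polylogarithmic range after a random perturbation of inverse-polynomial size. The result rests on a quantitative form of almost-sure uniqueness: the log-likelihood falls off quadratically in the Wasserstein distance from the NPMLE, with constant $\exp(-\operatorname{polylog}n)$. We prove this by bounding a determinant formed from the Hessian of the optimal log-likelihood, and then counting equations against parameters in a way that remains valid when atoms collide. An appendix treats known observation-specific covariances.
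\end{abstract}

\section{Introduction}

Write $\Pcal(B)$ for the probability measures on a set $B\subseteq\R^d$ and $\varphi_d$ for the standard Gaussian density. A mixing distribution $\pi$ has mixture density $p_\pi(x)=\int\varphi_d(x-\theta)\,d\pi(\theta)$. An NPMLE for the dataset $X=(x_1,\ldots,x_n)$ is a solution $\hpi$ of
\begin{equation}\label{eq:npmle}
\ell^\star(X):=\sup_{\pi\in\Pcal(\R^d)}\ell_X(\pi),\qquad \ell_X(\pi):=\sum_{i=1}^n\log p_\pi(x_i).
\end{equation}
We call $\Delta(\pi):=\ell^\star(X)-\ell_X(\pi)$ the \emph{gap} of $\pi$, and write $W_1$ for the Wasserstein distance of order one.

When $d=1$, problem~\eqref{eq:npmle} always has a unique solution~\cite{lindsay1993}. This is false for $d\geq2$~\cite{soloff2025}, but Wang~\cite{wang2026} showed that the exceptional datasets form a null set. The estimator is therefore well defined, and one wants to know whether it can be found. Convex solvers~\cite{koenker2014} make the gap small. However, Gaussian deconvolution is severely ill posed, so a small gap does not by itself locate the atoms of $\hpi$ or count them. Polyanskiy and Sellke~\cite{ps2025} raised both problems. For $d=1$ and generic data of range at most $cn^{1/4}$, they gave a certified algorithm with running time $K(X)+O(nk^2\log\log(1/\varepsilon))$, where $k$ is the number of atoms. The term $K(X)$ is almost surely finite but comes with no bound. Gupta and Mukherjee~\cite{gupta2026} have since developed certified algorithms from discretized gradient flows. We know of no earlier polynomial bound on the total cost of determining the atoms, even for $d=1$. Theorem~\ref{thm:main} gives a nearly linear bound in every fixed dimension.

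We use the following standard facts; see~\cite[Lemmas~1 and~3 and Proposition~4]{soloff2025}.

\begin{proposition}[Known NPMLE properties]\label{prop:known}
For a finite positive measure $\nu\neq0$, put
\[
D_\nu(\theta):=\frac1n\sum_{i=1}^n\frac{\varphi_d(x_i-\theta)}{p_\nu(x_i)}.
\]
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Some NPMLE has at most $n$ atoms. All NPMLEs share the values $\widehat p_i:=p_\hpi(x_i)$, and hence the dual certificate $D:=D_\hpi$.
\item A probability measure $\pi$ is an NPMLE if and only if $D_\pi\leq1$ on $\R^d$. In that case $D_\pi=1$ on $\supp(\pi)$.
\item Every global maximizer of $D_\nu$ lies in $\conv\{x_1,\ldots,x_n\}$.
\end{enumerate}
\end{proposition}

Our setting is that of smoothed analysis~\cite{st2004}. Fix an integer $R\geq1$ and numbers $\sigma,\delta\in(0,1/2]$, and put
\[
B:=[-R,R]^d,\qquad \Lambda:=R^2+\log\frac{n}{\sigma\delta}.
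\]
Let $\Qcal=Q_1\times\cdots\times Q_n\subseteq B^n$ be an arbitrary axis-parallel cube of side $\sigma$. Unless stated otherwise, $X$ is uniform on $\Qcal$. The letter $C$ denotes constants that depend only on $d$.

\begin{theorem}[Nearly linear time]\label{thm:main}
There is a deterministic algorithm that takes $R$, $\lceil\Lambda\rceil$, $\varepsilon\in(0,1/2)$ and access to the binary digits of $X\in B^n$, and halts within
\[
n\bigl(\Lambda+\log(1/\varepsilon)\bigr)^C
\]
bit operations. It returns a finitely supported probability measure, which it may mark as certified.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $X\in B^n$, if the output is certified, then the NPMLE is unique and has exactly as many atoms as the output. Corresponding atoms and weights differ by at most $\varepsilon$.
\item With probability at least $1-\delta$, the output is within $\varepsilon$ of $\hpi$ in $W_1$ and, provided $n\geq\Lambda^C$, it is certified.
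\end{enumerate}
\end{theorem}

The algorithm succeeds because of the following structural result.

\begin{theorem}[Quantitative uniqueness]\label{thm:stability}
With probability at least $1-\delta$, the NPMLE $\hpi=\sum_{j=1}^kw_j\delta_{\theta_j}$ is unique and has the following properties, where $S:=\supp(\hpi)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $k\leq\Lambda^C$, and $W_1(\pi,\hpi)\leq e^{C\Lambda}\Delta(\pi)^{1/(4k^2)}$ for all $\pi\in\Pcal(B)$.
\item Suppose $n\geq\Lambda^C$ and put $\eta=\exp(-\Lambda^C)$. Then all weights, and all distances between atoms, are at least $\eta$. Moreover, for all $\theta\in B$ and $\pi\in\Pcal(B)$,
\begin{equation}\label{eq:growth}
1-D(\theta)\geq\eta\dist(\theta,S)^2,\qquad \Delta(\pi)\geq\eta\,W_1(\pi,\hpi)^2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Gaussian-mixture sampling]\label{cor:iid}
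Let the observations be independent with density $p_{\pi_0}$, where $\pi_0$ is subgaussian, and fix $a>0$. For all large $n$, with probability at least $1-n^{-a}$, both parts of Theorem~\ref{thm:stability} hold with $R^2\leq\Lambda=O(\log n)$, and the algorithm returns a certified answer in $O\bigl(n\log^C(n/\varepsilon)\bigr)$ bit operations.
\end{corollary}

\begin{remark}[Grid solutions]
In the setting of Theorem~\ref{thm:stability}(ii), rounding the atoms of $\hpi$ to a grid of mesh $h$ in $B$ creates a gap of at most $e^{C\Lambda}h^2$, by~\eqref{eq:gap} below. The grid-restricted NPMLE is therefore within $\exp(\Lambda^C)h$ of $\hpi$ in $W_1$. For $d=1$, the bound in~\cite{ps2025} is $h^{1/3}$ times a data-dependent constant.
\end{remark}

\begin{remark}[Scope]
An exceptional set is unavoidable. Uniqueness can fail, and for $d\geq2$ there are uniformly bounded datasets that force arbitrarily many atoms~\cite[Section~4]{ps2025}. We do not know whether the condition $n\geq\Lambda^C$ can be removed, or whether $\eta$ can be taken inverse-polynomial in Corollary~\ref{cor:iid}. The exponent $C$ is large, and we make no claim of practical speed.
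\end{remark}

The bound on $k$ is a form of the self-regularization discovered for $d=1$ by Polyanskiy and Wu~\cite{pw2020}. In higher dimensions, Han, Shen, and Wu~\cite{hsw2026} obtained the sharp order for the NPMLE constrained to a fixed cube under a correctly specified model, and Jiang~\cite{jiang2026} treated a randomly reweighted likelihood. Our exponent is worse than theirs, but we need the bound for the unconstrained estimator and arbitrary $\Qcal$. Appendix~\ref{app:hetero} extends both theorems to heteroscedastic data.

The proof starts from Wang's two observations~\cite{wang2026}: the optimal value is convex in the data up to a quadratic, and differentiating a Gaussian kernel in $x$ multiplies it by $\theta$. Lemma~\ref{lem:moments} makes them quantitative. Lemma~\ref{lem:atoms} takes them to second order, much as in Stein's degrees-of-freedom formula, and uses a classical perturbation-determinant bound for resolvents. Lemmas~\ref{lem:smallball} and~\ref{lem:count} show that a degenerate solution is unlikely because it satisfies one more equation than it has parameters. A qualitative count of this kind underlies the univariate results of~\cite{ps2025}. The difficulty here is to keep the constants under control as atoms collide. Our passage from moments to $W_1$ is in the style of Wu and Yang~\cite{wuyang2020}.

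\section{Proof of quantitative uniqueness}

We write $\Gamma$ for a quantity of the form $\exp(\Lambda^C)$. Both $C$ and $\Gamma$ may change from line to line. Since $\Lambda>2$, constants can be absorbed into powers of $\Lambda$. We discard the null set where the NPMLE is not unique~\cite{wang2026} or an observation lies on $\partial B$. Then $\hpi$ has $k\leq n$ atoms, all interior to $B$. It depends continuously on $X$ over the remaining datasets, by compactness of $\Pcal(B)$.

For a signed measure $\nu$ on $B$, let
\[
G_\nu(x):=\int e^{x\cdot\theta-\|\theta\|^2/2}\,d\nu(\theta)=\frac{p_\nu(x)}{\varphi_d(x)}.
\]
For positive $\nu\neq0$ put $F_\nu(X):=\sum_i\log G_\nu(x_i)$, and let $F:=\sup_{\pi\in\Pcal(B)}F_\pi$. The gradient $m_\nu:=\nabla\log G_\nu$ is a posterior mean, so it lies in $B$. The Hessian of $\log G_\nu$ is a posterior covariance, so it lies between $0$ and $dR^2I$. Hence $F$ is convex on $\R^{nd}$ and $R$-Lipschitz in each coordinate. For $X\in B^n$ and $\pi\in\Pcal(B)$, we have $\Delta(\pi)=F(X)-F_\pi(X)$ and $|\log G_\pi(x_i)|\leq2dR^2$.

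Let $\mathcal A_L:=\{0,\ldots,L\}^d$. Cauchy's estimate on the polydisc of radius $2R$ gives, for $x\in B$,
\begin{equation}\label{eq:taylor}
e^{x\cdot\theta-\|\theta\|^2/2}=\sum_\alpha a_\alpha(x)(\theta/R)^\alpha,\qquad \|a_\alpha\|_{C^2(B)}\leq e^{CR^2}2^{-|\alpha|}.
\end{equation}
Keeping only the terms with $\alpha\in\mathcal A_L$ costs at most $e^{CR^2}2^{-L}$ when $\theta\in B$.

Finally, put $\omega(r):=r-1-\log r$ and extend the gap to positive measures of total mass $|\nu|>0$ by $\Delta(\nu):=\ell^\star(X)-\ell_X(\nu)+n(|\nu|-1)$. With $r_i=p_\nu(x_i)/\widehat p_i$, we have $n\int D\,d\nu=\sum_ir_i$, and therefore
\begin{equation}\label{eq:gap}
\Delta(\nu)=\Delta(\nu/|\nu|)+n\,\omega(|\nu|)=n\int(1-D)\,d\nu+\sum_i\omega(r_i).
\end{equation}
Every term in~\eqref{eq:gap} is nonnegative.

\begin{lemma}[Stability of moments]\label{lem:moments}
With probability at least $1-\delta/3$, every $\pi\in\Pcal(B)$ and every multi-index $\alpha$ satisfy
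\[
\Bigl|\int\theta^\alpha\,d(\pi-\hpi)\Bigr|\leq e^{C\Lambda|\alpha|}\Delta(\pi)^{1/2}.
\]
\end{lemma}
\begin{proof}
On a line parallel to a coordinate vector $e$ of $\R^{nd}$, the second derivative of $F$ is a positive measure of mass at most $2R$. By the Hardy--Littlewood inequality, its maximal function exceeds $M$ on a set of length at most $6R/M$. Take $M=18ndR/(\sigma\delta)$. With probability at least $1-\delta/3$, we then have
\[
F(X+se)+F(X-se)-2F(X)\leq2Ms^2
\]
for all $s\in\R$ and all $nd$ coordinate vectors $e$. Bound the first term below by the tangent of $F_\pi$ at $X$, and the second by the tangent of $F_\hpi$. This gives $s\,\partial_e(F_\pi-F_\hpi)(X)\leq\Delta(\pi)+2Ms^2$. Optimizing over $s$, and using~\eqref{eq:gap} to pass to unnormalized measures on $B$, we get
\begin{equation}\label{eq:means}
\|m_\nu(x_i)-m_\hpi(x_i)\|_\infty\leq\sqrt{8M\Delta(\nu)},\qquad i=1,\ldots,n.
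\end{equation}

For a coordinate $a$, the affine function $\psi_a(\theta)=(R+\theta_a)/(2R)$ maps $B$ into $[0,1]$. Thus $\nu':=\psi_a\nu+(1-\psi_a)\hpi$ is a positive measure, and $\int(1-D)\,d\nu'\leq\int(1-D)\,d\nu$. Its likelihood ratios satisfy
\[
r_i'-1=(r_i-1)\,\psi_a(m_\nu(x_i))+\psi_a(m_\nu(x_i))-\psi_a(m_\hpi(x_i)).
\]
We have $|r-1|\leq3\sqrt{\omega(r)}$ when $\omega(r)\leq1$, and $\omega(r)\leq(r-1)^2$ when $|r-1|\leq1/2$. So~\eqref{eq:gap} and~\eqref{eq:means} give, with $M_1=CnM$,
\[
\Delta(\nu')\leq M_1\Delta(\nu)\qquad\text{whenever }M_1\Delta(\nu)\leq1.
\]
Since $\nu'-\hpi=\psi_a(\nu-\hpi)$, iteration shows that $\hpi+\psi^\alpha(\pi-\hpi)$ has gap at most $M_1^{|\alpha|}\Delta(\pi)$, provided this number is at most one. Its total mass is controlled by~\eqref{eq:gap}, which gives
\[
\Bigl|\int\psi^\alpha\,d(\pi-\hpi)\Bigr|\leq3\bigl(M_1^{|\alpha|}\Delta(\pi)\bigr)^{1/2}.
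\]
If the proviso fails, this inequality is trivial. Substituting $\theta_a=R(2\psi_a-1)$ completes the proof.
\end{proof}

\begin{lemma}[Number of atoms]\label{lem:atoms}
With probability at least $1-\delta/3$, we have $k\leq\Lambda^C$.
\end{lemma}
\begin{proof}
A finite convex function $\Psi$ has a second-order Taylor expansion almost everywhere, by Alexandrov's theorem. For any Borel set $E$ of such points, $\int_E\det\nabla^2\Psi$ is at most the volume of $\nabla\Psi(E)$; see~\cite[Section~4]{mccann1997}. Suppose $F$ has such an expansion at $X$. With $\hpi$ held fixed, $F-F_\hpi$ is nonnegative and vanishes at $X$, so
\[
\nabla F(X)=\nabla F_\hpi(X),\qquad A(X):=\nabla^2F(X)-\nabla^2F_\hpi(X)\succeq0.
\]

\emph{Step 1: a determinant bound.} Put $\beta=1/(dR^2)$ and $\varepsilon_0=\sigma/(nd)$. Partition $\Pcal(B)$ by rounding the moments $\int(\theta/R)^\alpha d\pi$, $\alpha\in\mathcal A_{\lceil C\Lambda\rceil}$, to precision $e^{-C\Lambda}$. There are at most $\exp(C\Lambda^{d+1})$ cells. By~\eqref{eq:taylor}, the gradients and Hessians of $\log G_\pi$ on $B$ differ by at most $\varepsilon_0$ between members of one cell.

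Fix a cell and a member $\pi'$, and let $E$ be the set of $X\in\Qcal$ as above whose NPMLE lies in the cell. The function
\[
\Psi(X):=\tfrac12\|X\|^2+\beta\bigl(F(X)-F_{\pi'}(X)\bigr)
\]
is convex, because $\beta\nabla^2F_{\pi'}\preceq I$. On $E$ it satisfies $\|\nabla\Psi(X)-X\|_\infty\leq\varepsilon_0$ and $\nabla^2\Psi\succeq(1-\varepsilon_0)(I+\beta A)$. Hence
\[
\int_E\det(I+\beta A)\leq(1-\varepsilon_0)^{-nd}(\sigma+2\varepsilon_0)^{nd}\leq2e^2\sigma^{nd}.
\]
Sum over the cells and apply Markov's inequality. With probability at least $1-\delta/3$,
\begin{equation}\label{eq:det}
\det(I+\beta A)\leq e^H,\qquad H:=C\Lambda^{d+1}.
\end{equation}
The rest of the argument is deterministic.

\emph{Step 2: the gradient operator.} Identify $h\in\R^k$ with a signed measure on $S$. Put $f_h:=G_h/G_\hpi$ and $\Phi h:=(f_h(x_i))_{i\leq n}$. Since $D=1$ on $S$, we have $\sum_if_h(x_i)=n\sum_jh_j$. In particular $\Phi$ is injective, because $\Phi h=0$ makes $\hpi+sh$ an NPMLE for small $s$. For $y\in\R^{nd}$ and small $s$, normalizing $\hpi+sh$ gives
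\[
(F-F_\hpi)(X+sy)\geq\sum_i\log\bigl(1+sf_h(x_i+sy_i)\bigr)-sn\sum_jh_j.
\]
The terms of order $s$ cancel. Those of order $s^2$ give $\frac12y^\top Ay\geq\sum_iy_i\cdot\nabla f_h(x_i)-\frac12\|\Phi h\|^2$.

Let $V\subseteq\R^n$ be the range of $\Phi$, with the Euclidean norm, and define $J:V\to\R^{nd}$ by $J\Phi h=(\nabla f_h(x_i))_i$. Maximizing the last inequality over $h$ yields $JJ^\top\preceq A$. By~\eqref{eq:det}, at most $2H$ singular values of $J$ exceed $\sqrt d\,R$, and none exceeds $\sqrt d\,Re^H$.

\emph{Step 3: multiplication by a coordinate.} Define commuting operators on $V$ by $\Theta_a\Phi h:=\Phi(\theta_ah)$, where $\theta_ah$ is the measure $h$ multiplied by the $a$th coordinate. Their eigenvalues are coordinates of atoms, so they lie in $[-R,R]$. Let $b=2\sqrt d\,R$. Evaluate the Gaussian identity
\[
f_{\theta_ah}=(m_\hpi)_af_h+\partial_af_h
\]
at the observations, project orthogonally onto $V$, and separate the large singular values of $J$. This gives
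\[
\Theta_a=\Theta'+\Theta'',\qquad\|\Theta'\|\leq b,\qquad\|\Theta''\|\leq be^H,\qquad\operatorname{rank}\Theta''\leq2H.
\]
For complex $z$ with $|z|\geq2b$, let $U(z):=(z-\Theta')^{-1}(z-\Theta_a)=I-(z-\Theta')^{-1}\Theta''$. At most $2H$ singular values of $U(z)$ exceed one, and none exceeds $1+e^H$. Thus both $|\det U|$ and $|\det U|\,\|U^{-1}\|$ are at most $e^{4H^2}$.

The function $\det U$ has no zeros in $|z|\geq2b$ and equals one at infinity. So $4H^2-\log|\det U|$ is nonnegative and harmonic there, and Harnack's inequality bounds it by $12H^2$ on $|z|=4b$. On this circle $\|U^{-1}\|\leq e^{12H^2}$, and hence $\|(z-\Theta_a)^{-1}\|\leq e^{12H^2}/b$. Cauchy's formula, applied to each coordinate, gives
\begin{equation}\label{eq:powers}
\|\Theta^\alpha\|\leq e^{CH^2}(4b)^{|\alpha|}\qquad\text{for all }\alpha.
\end{equation}

\emph{Step 4: a dimension count.} If $k>(L+1)^d$, there is $h\neq0$ such that the first entry of $\Theta^\alpha\Phi h$ vanishes for all $\alpha\in\mathcal A_L$. Expand $\varphi_d(x_i-\theta)/\varphi_d(x_1-\theta)=\sum_\alpha e_{i\alpha}\theta^\alpha$. Cauchy's estimate gives $|e_{i\alpha}|\leq e^{CR^2}(8b)^{-|\alpha|}$, and
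\[
(\Phi h)_i=\frac{\widehat p_1}{\widehat p_i}\sum_{\alpha\notin\mathcal A_L}e_{i\alpha}\,(\Theta^\alpha\Phi h)_1.
\]
By~\eqref{eq:powers}, $\|\Phi h\|\leq\sqrt n\,e^{CH^2}2^{-L}\|\Phi h\|$. Since $\Phi h\neq0$, this forces $L\leq CH^2$. Thus $k\leq(CH^2)^d$.
\end{proof}

Fix $K=\Lambda^C$ such that Lemma~\ref{lem:atoms} gives $k+1\leq K$. We next need coordinates for the optimality conditions that behave well when points merge.

Let $t=(t_1,\ldots,t_l)$ be distinct points of $B$, with $l\leq K$. A \emph{jet on $t$} is a linear combination $T$ of the functionals $g\mapsto\partial^\alpha g(t_j)$ with $|\alpha|\leq2$. Put
\[
c(T):=\bigl(T(\theta^\alpha)\bigr)_{\alpha\in\mathcal A_{3l-1}},\qquad\|T\|:=\|c(T)\|,\qquad G_T(x):=T\bigl(e^{x\cdot\theta-\|\theta\|^2/2}\bigr).
\]
Let $P_a(z):=\prod_j(z-t_{j,a})^3$. For an entire function $g$, let $I_t(g)$ be the coefficient vector of its Hermite interpolation polynomial
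\[
\theta\longmapsto\frac1{(2\pi i)^d}\oint g(z)\prod_{a=1}^d\frac{P_a(z_a)-P_a(\theta_a)}{(z_a-\theta_a)P_a(z_a)}\,dz.
\]
The integral is over the torus $|z_1|=\cdots=|z_d|=R+1$, and we write $\|g\|_*$ for the maximum of $|g|$ there. The interpolant differs from $g$ by a sum of multiples of the $P_a(\theta_a)$, which every jet on $t$ annihilates. The formula makes sense for all $t\in B^l$, distinct or not, and $|P_a|\geq1$ on the torus. Therefore
\begin{equation}\label{eq:interp}
T(g)=c(T)\cdot I_t(g),\qquad\|I_t(g)\|\leq\Gamma\|g\|_*,\qquad\|I_t(g)-I_{t'}(g)\|\leq\Gamma\|t-t'\|\,\|g\|_*.
\end{equation}
In particular, $c(T)$ determines the jet $T$ on $t$. For $X\in B^n$ and $\pi,\pi'\in\Pcal(B)$, we also have
\begin{equation}\label{eq:lip}
\|D_\pi\|_*\leq\Gamma,\qquad\|D_\pi-D_{\pi'}\|_*\leq\Gamma\,W_1(\pi,\pi').
\end{equation}

\begin{lemma}[Small-ball estimate]\label{lem:smallball}
Fix $t$ and a probability measure $\pi$ carried by its points. Let $T_1,\ldots,T_N$ be jets on $t$, with $N\leq2dK$, such that $T_s(1)=0$ and the vectors $c(T_s)$ are orthonormal. Then, for every $\rho>0$,
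\[
\mathbb P\Bigl(\bigl\|\bigl(T_s(D_\pi)\bigr)_{s\leq N}\bigr\|\leq\rho\Bigr)\leq\Gamma\rho^N+2^{-\lfloor n/N\rfloor}.
\]
\end{lemma}
\begin{proof}
The Tur\'an--Nazarov inequality~\cite{nazarov1994} states that, for $u(s)=\sum_{j\leq q}b_je^{\lambda_js}$ with real $\lambda_j$ and a subset $E$ of positive measure in an interval $I$,
\[
\sup_I|u|\leq e^{|I|\max_j|\lambda_j|}\bigl(C|I|/|E|\bigr)^{q-1}\sup_E|u|.
\]
Let $u$ now be a sum of at most $K^2$ functions on $\R^d$, each a polynomial of degree at most two times $e^{\lambda\cdot x}$, with $\|\lambda\|\leq CR$. On an axis-parallel line, $u$ is a locally uniform limit of exponential sums with at most $3K^2$ terms. Suppose $E\subseteq Q_i$ has relative measure at least $s$. By Fubini's theorem, a fraction at least $s/2$ of the lines in a given coordinate direction meet $E$ in length at least $s\sigma/2$. Applying the inequality one coordinate at a time, with $s=1/(2N)$, gives
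\begin{equation}\label{eq:remez}
|u(x)|\leq\Gamma(1+\|x\|)^{3dK^2}e^{CR\|x\|}\sup_E|u|,\qquad x\in\R^d.
\end{equation}

Let $T$ be a jet on $t$ with $\|T\|=1$ and $T(1)=0$, and put $f_T:=G_T/G_\pi$. We claim that there is $\tau=1/\Gamma$, independent of $t,\pi,T$, such that
\begin{equation}\label{eq:gradient}
\mathbb P\bigl(\|\nabla f_T(x_i)\|_\infty\leq\tau\bigr)\leq\frac1{2N}\qquad\text{for every }i.
\end{equation}
Suppose this fails for some $\tau$. Apply~\eqref{eq:remez} to the components of $G_\pi^2\nabla f_T=G_\pi\nabla G_T-G_T\nabla G_\pi$. It shows that $\|\nabla f_T\|\leq\Gamma\tau$ throughout $Q_i$. Hence $|G_T-b_0G_\pi|\leq\Gamma\tau$ on $Q_i$ for some constant $b_0$. The Hermite polynomials satisfy $\int\mathrm{He}_\alpha(x)\varphi_d(x-\theta)\,dx=\theta^\alpha$, so a second use of~\eqref{eq:remez} gives
\[
\Bigl|T(\theta^\alpha)-b_0\int\theta^\alpha\,d\pi\Bigr|=\Bigl|\int(G_T-b_0G_\pi)\,\mathrm{He}_\alpha\,\varphi_d\,dx\Bigr|\leq\Gamma\tau,\qquad\alpha\in\mathcal A_{3l-1}.
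\]
The case $\alpha=0$ gives $|b_0|\leq\Gamma\tau$. The other cases then give $1=\|T\|\leq\Gamma\tau$, which proves the claim.

Put $v:=(f_{T_1},\ldots,f_{T_N})$, so that the random vector in the lemma is $n^{-1}\sum_iv(x_i)$. By~\eqref{eq:interp}, the first and second derivatives of $v$ are at most $\Gamma$ on $B$. Form $\lfloor n/N\rfloor$ disjoint blocks of $N$ observations. Call a block \emph{good} if one can choose a coordinate $a_i$ for each of its observations so that the matrix with columns $\partial_{a_i}v(x_i)$ has determinant at least $\tau^N$ in absolute value.

Reveal the observations of a block in order. At each stage, apply~\eqref{eq:gradient} to $\xi\cdot v$, where $\xi$ is a unit vector orthogonal to the columns already chosen. With conditional probability at least $1-1/(2N)$, some new column is at distance at least $\tau$ from their span. So each block is good with probability at least $1/2$, and the probability that none is good is at most $2^{-\lfloor n/N\rfloor}$.

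Now fix a block and a choice $(a_i)$, and condition on all coordinates of $X$ other than these $N$. The sum $\sum_{i\leq n}v(x_i)$ is then a map from a cube of side $\sigma$ in $\R^N$ to $\R^N$. Where its Jacobian determinant is at least $\tau^N$ in absolute value, its derivative has smallest singular value at least $1/\Gamma$. We can therefore split the cube into at most $\Gamma$ subcubes so that the map is injective on each subcube containing such a point. By change of variables, the probability of being at such a point while the sum has norm at most $n\rho$ is at most $\Gamma(2n\rho)^N(\tau\sigma)^{-N}\leq\Gamma\rho^N$. Summing over the blocks and the $d^N$ choices proves the lemma.
\end{proof}

An \emph{overdetermined family} is indexed by a set $Y\subseteq\R^{N-1}$, where $2\leq N\leq2dK$. To each $y\in Y$ it assigns $l\leq K$ distinct points $t(y)$ in $B$, a probability measure $\pi_y$ carried by them, and an $N$-dimensional space $E_y$ of jets on $t(y)$ that annihilate constants. Zero weights are allowed. We require the points, the weights, and the vectors $c(T)$ for some basis of $E_y$ to be polynomials in $y$ of degree at most $4dK$.

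\begin{lemma}[One equation too many]\label{lem:count}
There is $\rho=1/\Gamma$ with the following property when $n\geq\Lambda^C$. For any overdetermined family, with probability at least $1-\delta/(9dK)$, every $y\in Y$ admits $T\in E_y$ with $|T(D_{\pi_y})|>\rho\|T\|$.
\end{lemma}
\begin{proof}
Let $\Pi_y$ be the orthogonal projection onto $c(E_y)$. By~\eqref{eq:interp}, the conclusion fails at $y$ exactly when $\|\Pi_yI_{t(y)}(D_{\pi_y})\|\leq\rho$. The entries of $\Pi_y$ lie in $[-1,1]$. They are rational functions of $y$ of degree at most $\Lambda^C$, whose common denominator is a Gram determinant that is positive on $Y$.

Compare each entry of $\Pi_y$, each coordinate of $t(y)$ and each weight with every multiple of $\rho$ in $[-R,R]$. The outcomes are the signs of at most $\Lambda^C/\rho$ polynomials of degree at most $\Lambda^C$. By Warren's bound, $s\geq m$ polynomials of degree at most $q$ in $m$ variables take at most $(8eqs/m)^m$ sign vectors in $\{-,0,+\}^s$~\cite[Corollary~2.1]{gj1995}. Thus $Y$ splits into at most $\Gamma\rho^{-(N-1)}$ classes, on each of which all these quantities vary by at most $\rho$. No lower bound on the distances between the points is needed here.

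Choose a representative $y'$ in each class. If the conclusion fails somewhere in that class, then $\|\Pi_{y'}I_{t(y')}(D_{\pi_{y'}})\|\leq\Gamma\rho$ by~\eqref{eq:interp} and~\eqref{eq:lip}. Lemma~\ref{lem:smallball} and a union bound show that the failure probability is at most
\[
\Gamma\rho^{-(N-1)}\bigl(\Gamma\rho^N+2^{-\lfloor n/N\rfloor}\bigr)\leq\Gamma\rho+\Gamma\rho^{-N}2^{-n/N}.
\]
Choose $\rho$ to make the first term at most $\delta/(18dK)$. The second term obeys the same bound once $n\geq\Lambda^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Work on the events of Lemmas~\ref{lem:moments} and~\ref{lem:atoms}. Put $Z(\theta):=\prod_{j\leq k}\|\theta-\theta_j\|^2$. Given $\pi\in\Pcal(B)$, write $\Delta=\Delta(\pi)$, and let $\pi^\flat$ be the image of $\pi$ under a nearest-point map onto $S$.

\emph{Part (i).} We may assume $\Delta\leq1$. Lemma~\ref{lem:moments} gives $\int\dist(\theta,S)^{2k}\,d\pi\leq\int Z\,d\pi\leq e^{C\Lambda k}\Delta^{1/2}$. Hence $W_1(\pi,\pi^\flat)\leq e^{C\Lambda}\Delta^{1/(4k)}$.

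A random choice yields a unit vector $u$ with $|u\cdot(\theta_j-\theta_l)|\geq\|\theta_j-\theta_l\|/(Ck^2)$ for all $j,l$. Order the atoms so that $s_j:=u\cdot\theta_j$ increases. For $j<k$ put $\gamma_j:=s_{j+1}-s_j$, and let $q_j$ be the polynomial of degree less than $k$ that equals one at $s_1,\ldots,s_j$ and zero at $s_{j+1},\ldots,s_k$. A divided difference of order $i\geq1$ at consecutive nodes vanishes unless the nodes include $s_j$ and $s_{j+1}$. By induction, it is at most $(2/\gamma_j)^i$ in absolute value. Newton's formula then bounds both the sum of the absolute coefficients of $q_j(u\cdot\theta)$ and its Lipschitz constant on $B$ by $(CR/\gamma_j)^k$. Using Lemma~\ref{lem:moments} again,
\[
e_j:=\bigl|(\pi^\flat-\hpi)(\{\theta_1,\ldots,\theta_j\})\bigr|=\Bigl|\int q_j(u\cdot\theta)\,d(\pi^\flat-\hpi)\Bigr|\leq(e^{C\Lambda}/\gamma_j)^k\Delta^{1/(4k)}.
\]
Since $e_j\leq1$, we get $\gamma_je_j\leq\gamma_je_j^{1/k}\leq e^{C\Lambda}\Delta^{1/(4k^2)}$. Transporting mass along the chain $\theta_1,\ldots,\theta_k$ gives $W_1(\pi^\flat,\hpi)\leq Ck^2\sum_j\gamma_je_j$, and (i) follows.

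\emph{Part (ii).} For each $k\leq K-1$ we define $d+2$ deterministic families. In each, $\theta_1,\ldots,\theta_k$ range over distinct points of $B$, and $\pi_y$ is carried by them. Let $E^0$ be the space of combinations of values and first derivatives at these points that annihilate constants. It has dimension $k(d+1)-1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $k\geq2$, require the weight of $\theta_k$ to be zero, and take $E_y=E^0$. There are $k(d+1)-2$ parameters.
\item Allow all weights. Add a parameter $u\in[-1,1]^d$ with one prescribed coordinate equal to one, and add to $E^0$ the functionals $g\mapsto b^\top\nabla^2g(\theta_1)u$, $b\in\R^d$. There are $k(d+1)+d-2$ parameters, and $d$ such families.
\item Allow all weights. Add a further point $\theta_0\in B$ of weight zero, and add to $E^0$ the functionals $g\mapsto b_0(g(\theta_0)-g(\theta_1))+b\cdot\nabla g(\theta_0)$. There are $k(d+1)+d-1$ parameters.
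\end{enumerate}
In each case $\dim E_y$ exceeds the number of parameters by one, so the family is overdetermined. With probability at least $1-\delta/3$, the conclusion of Lemma~\ref{lem:count} holds for all of them. We apply it with $\theta_1,\ldots,\theta_k$ the atoms of $\hpi$, in any order. Since $D=1$ and $\nabla D=0$ on $S$, we have $T(D)=0$ for $T\in E^0$.

In family (a), obtain $\pi_y$ from $\hpi$ by moving the mass of $\theta_k$ to another atom $\theta_j$. For the jet $T$ given by the lemma,
\[
\rho\|T\|<|T(D_{\pi_y}-D)|\leq\Gamma\|T\|\,w_k\|\theta_k-\theta_j\|.
\]
So all weights and all distances between atoms are at least $1/\Gamma$.

In family (b), take $\pi_y=\hpi$. The lemma gives $T$ with $\rho\|T\|<|b^\top\nabla^2D(\theta_1)u|$. The polynomial
\[
g(\theta)=\bigl(b\cdot(\theta-\theta_1)\bigr)\bigl(u\cdot(\theta-\theta_1)\bigr)\prod_{j\geq2}\|\theta-\theta_j\|^2
\]
vanishes on $S$ together with its gradient. The separation just proved and~\eqref{eq:interp} give $\|b\|^2/\Gamma\leq T(g)\leq\Gamma\|b\|\,\|T\|$. Thus $\|b\|\leq\Gamma\|T\|$, and so $\|\nabla^2D(\theta_1)u\|\geq1/\Gamma$. This holds for every direction and every atom. As the atoms maximize $D$, we get $\nabla^2D(\theta_j)\preceq-I/\Gamma$. The derivatives of $D$ of order at most three are bounded by $\Gamma$ on $\R^d$. Hence there is $r=1/\Gamma$ such that $1-D\geq\dist(\cdot,S)^2/\Gamma$ within distance $r$ of $S$.

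In family (c), take $\pi_y=\hpi$ and any $\theta_0\in B$ with $\dist(\theta_0,S)\geq r$, so that $Z(\theta_0)\geq1/\Gamma$. The lemma gives $T$ with
\[
\rho\|T\|<|b_0(D(\theta_0)-1)+b\cdot\nabla D(\theta_0)|.
\]
Applying $T$ to the components of $(\theta-\theta_0)Z(\theta)$, and then to $Z$, shows that $\|b\|+|b_0|\leq\Gamma\|T\|$. Since $1-D$ is nonnegative on $\R^d$ with Hessian bounded by $\Gamma$, we have $\|\nabla D\|^2\leq\Gamma(1-D)$. Therefore $1-D(\theta_0)\geq1/\Gamma$. This proves the first inequality in~\eqref{eq:growth}.

That inequality and~\eqref{eq:gap} give $W_1(\pi,\pi^\flat)\leq\Gamma\Delta^{1/2}$. The polynomial $\prod_{l\neq j}\|\theta-\theta_l\|^2/\|\theta_j-\theta_l\|^2$ agrees on $S$ with the indicator of $\theta_j$. Its coefficients and its Lipschitz constant on $B$ are at most $\Gamma$. So Lemma~\ref{lem:moments} gives $|\pi^\flat(\{\theta_j\})-w_j|\leq\Gamma\Delta^{1/2}$ for every $j$. Hence $W_1(\pi,\hpi)\leq\Gamma\Delta^{1/2}$, which is the second inequality.
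\end{proof}

\section{Proof of the main theorem}

We use two standard algorithmic results. First, feasibility of a system of rational polynomial inequalities in a fixed number of real variables can be decided in time polynomial in their number, degree and bit size~\cite[Chapter~13]{bpr2006}.

The second is the ellipsoid method~\cite[Theorems~4.3.13 and~4.4.7]{gls1993}. Suppose a convex body is given by a ball inside it, a ball containing it, and an oracle for approximate linear maximization. Suppose a finite concave function is given by an approximate evaluation oracle. Then a deterministic oracle-polynomial algorithm finds a point within $\gamma'$ of the body whose value is at least that of any point lying $\gamma'$ deep inside the body, minus $\gamma'$. Its cost is polynomial in $\log(1/\gamma')$.

\begin{lemma}[Making the gap small]\label{lem:ellipsoid}
For every $X\in B^n$ and $\gamma\in(0,1/2)$, one can compute a rational, finitely supported $\widetilde\pi\in\Pcal(B)$ with $\Delta(\widetilde\pi)\leq\gamma$ in $n(\Lambda+\log(1/\gamma))^C$ bit operations. Its description has length at most $(\Lambda+\log(1/\gamma))^C$.
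\end{lemma}
\begin{proof}
Let $L=\lceil C(\Lambda+\log(1/\gamma))\rceil$, let $\mu(\theta):=((\theta/R)^\alpha)_{0\neq\alpha\in\mathcal A_L}$, and let $\mathcal M:=\conv\mu(B)$. The images of the $(L+1)^d$ points of a uniform grid in $B$ span a full-dimensional rational simplex in $\mathcal M$. This simplex contains a computable ball of radius $2^{-L^C}$, and $\mathcal M$ lies in the cube with sides $[-1,1]$.

Truncating and rounding~\eqref{eq:taylor} approximates each $G_\pi(x_i)$ by a rational affine function of $\int\mu\,d\pi$. Compose these functions with the logarithm, continued linearly below $e^{-2dR^2}/2$, and add them. The result is a concave, $e^{C\Lambda}$-Lipschitz function that is within $\gamma/4$ of $F_\pi(X)$ at $\int\mu\,d\pi$. One evaluation to $L^C$ bits costs $nL^C$ operations.

Maximizing a linear function over $\mathcal M$ means maximizing a polynomial over $B$. Bisection on the value and on the coordinates does this in polynomial time, and returns $\mu(\theta)$ for a rational $\theta\in B$. Run the ellipsoid method with $\gamma'=2^{-L^C}$. It makes $L^C$ oracle calls.

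Let $\mathcal M'$ be the convex hull of the simplex and all returned points. Every oracle answer is also valid for $\mathcal M'$, so the output is within $\gamma'$ of $\mathcal M'$. A linear program of size $L^C$ now gives weights on those points whose moment vector is within $\gamma'$ of the output in each coordinate. By the Lipschitz bound and the inner ball, the resulting measure has gap at most $\gamma$ when the exponent in $\gamma'$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z=(v_j,t_j)_{j\leq k}$, write $\nu_z=\sum_jv_j\delta_{t_j}$ and $\Delta(z)=\Delta(\nu_z)$. The weights need not sum to one. The derivatives of this function do not involve $\ell^\star$:
\begin{equation}\label{eq:critical}
\partial_{v_j}\Delta=n\bigl(1-D_{\nu_z}(t_j)\bigr),\qquad\nabla_{t_j}\Delta=-nv_j\nabla D_{\nu_z}(t_j).
\end{equation}
Suppose Theorem~\ref{thm:stability}(ii) holds, and let $\widehat z$ be the parameter of $\hpi$. For $z$ near $\widehat z$ with $\sum_jv_j=1$, the distance $W_1(\nu_z,\hpi)$ is at least $v_j\|t_j-\theta_j\|$ and at least $\eta|v_j-w_j|/4$. So~\eqref{eq:growth} and~\eqref{eq:gap} give $\nabla^2\Delta(\widehat z)\succeq I/\Gamma$. Decreasing $\eta$, we may assume $\nabla^2\Delta(\widehat z)\succeq\eta I$.

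Choose $\Gamma_0=\exp(\Lambda^C)\geq CKR$ to bound the norms of the derivatives of orders one to three of $\Delta(z)$ and of $(z,\theta)\mapsto D_{\nu_z}(\theta)$. This bound can be taken uniform over $X\in B^n$, $k\leq K$, atoms in $2B$, and nonnegative weights with sum in $[1/2,2]$. We may take $\eta$ and $\Gamma_0$ to be powers of two. Put
\[
r=\frac{\eta}{10\Gamma_0},\qquad\zeta=\frac{\varepsilon\eta r^2}{10\Gamma_0},\qquad\tau=\frac{\eta\zeta}{100K\Gamma_0}.
\]

\emph{The algorithm.} Run Lemma~\ref{lem:ellipsoid} with $\gamma=(e^{-C\Lambda}\tau^2)^{4K^2}$ to obtain $\widetilde\pi$. Consider the atoms of $\widetilde\pi$ whose closed $2\tau$-neighborhood has mass at least $\eta/2$, and choose a maximal $(\eta/2)$-separated set $t_1,\ldots,t_k$ among them. If $1\leq k\leq K$, move each atom of $\widetilde\pi$ to a nearest $t_j$ to form $\nu_z$, and test whether
\begin{equation}\label{eq:tests}
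\begin{gathered}
\min_jv_j\geq\frac\eta2,\qquad\|\nabla\Delta(z)\|\leq\frac{\eta\zeta}8,\qquad\nabla^2\Delta(z)\succeq\frac\eta2I,\qquad\nabla^2D_{\nu_z}(t_j)\preceq-\frac\eta2I\ \ (j\leq k),\\
D_{\nu_z}(\theta)\leq1-\frac{\eta r^2}8\quad\text{for all $\theta\in B$ with }\min_j\|\theta-t_j\|\geq r.
\end{gathered}
\end{equation}
If all tests pass, return $\nu_z$ as certified. Otherwise return $\widetilde\pi$ without a certificate.

The tests use rational approximations with error at most $\eta\zeta/100$, and the error is counted against acceptance. In the last test we replace $D_{\nu_z}$ by a Taylor polynomial, using~\eqref{eq:taylor}, and decide a system of inequalities in $d$ variables. The total cost is $n(\Lambda+\log(1/\varepsilon))^C$.

\emph{Part (i).} Suppose~\eqref{eq:tests} holds. Then $\Delta$ is $(\eta/4)$-strongly convex within distance $r$ of $z$, so it has a critical point $z^*$ with $\|z^*-z\|\leq\zeta$. The measure $\nu^*=\nu_{z^*}$ has $k$ distinct atoms of positive weight. By~\eqref{eq:critical}, $D_{\nu^*}=1$ and $\nabla D_{\nu^*}=0$ at these atoms. The identity $\int D_{\nu^*}\,d\nu^*=1$ then shows that $\nu^*$ is a probability measure.

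By the choice of $r$ and $\zeta$, the function $D_{\nu^*}$ is strictly concave on each ball of radius $r$ about a $t_j$, and is less than one on the rest of $B$. Proposition~\ref{prop:known} shows that $\nu^*$ is an NPMLE, and that every NPMLE is carried by its atoms. The gap is convex in the weights, with positive definite Hessian at $z^*$. So $\nu^*$ is the only NPMLE, which proves (i). We also have $W_1(\nu_z,\nu^*)\leq CKR\zeta\leq\varepsilon$.

\emph{Part (ii).} Work on the event of Theorem~\ref{thm:stability}. Its first part gives $W_1(\widetilde\pi,\hpi)\leq\tau^2$, so either possible output is within $\varepsilon$ of $\hpi$.

Suppose also that $n\geq\Lambda^C$. An optimal coupling of $\widetilde\pi$ and $\hpi$ moves all but mass $\tau$ by at most $\tau$. Hence each atom considered by the algorithm is within $3\tau$ of $S$, and each $\theta_j$ has such an atom within $\tau$. The algorithm thus selects exactly one point for each $\theta_j$, and $\|z-\widehat z\|\leq5K\tau$ after relabeling. It follows that $\|\nabla\Delta(z)\|\leq\eta\zeta/20$. The other tests follow from $w_j\geq\eta$, from $\nabla^2\Delta(\widehat z)\succeq\eta I$, and from the first inequality in~\eqref{eq:growth}. Each holds with a margin greater than twice the numerical error, so the output is certified.
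\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Choose an integer $R=O(\sqrt{\log n})$ so that all latent means and all observations lie in $B$ with probability at least $1-n^{-a}/2$. Tile $B^n$ by cubes of side $\sigma=1/(2ndR)$. Given latent means in $B$, each partial derivative of the log-density of $X$ is at most $2R$ in absolute value on $B^n$. The density therefore varies by a factor of at most $e$ on each cube. Apply both theorems on every cube with $\delta=n^{-a}/(2e)$. Then $\Lambda=O(\log n)$, and $n\geq\Lambda^C$ for large $n$.
\end{proof}

\section*{Declaration of AI use}

The arguments and text of this paper were produced by an AI system. They have not been independently checked.

\appendix
\numberwithin{theorem}{section}
\section{Heteroscedastic observations}\label{app:hetero}

In the model of~\cite{soloff2025}, observation $i$ has a known covariance $\Sigma_i$. The kernel $\varphi_d(x_i-\theta)$ in~\eqref{eq:npmle} and in $D_\nu$ is replaced by the density of $N(\theta,\Sigma_i)$ at $x_i$.

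\begin{theorem}\label{thm:hetero}
Fix $\kappa\geq1$ and suppose $\kappa^{-1}I\preceq\Sigma_i\preceq\kappa I$ for all $i$. Then Theorems~\ref{thm:main} and~\ref{thm:stability} hold in this model, with $C=C(d,\kappa)$, for datasets and cubes on which $\max_i\|x_i\|\leq R/(2\kappa^2)$. The algorithm also has access to the digits of the $\Sigma_i$.
\end{theorem}

\begin{proof}
Parts (i) and (ii) of Proposition~\ref{prop:known} remain valid~\cite[Lemma~1]{soloff2025}, as does almost-everywhere uniqueness~\cite[Appendix~A]{wang2026}. For observation $i$, define $G_{\nu,i}$ using the kernel $\exp(x^\top\Sigma_i^{-1}\theta-\frac12\theta^\top\Sigma_i^{-1}\theta)$, and let $m_{\nu,i}$ be the posterior mean. The earlier proofs use the form of the kernel in four ways.

\emph{Location of the atoms.} A critical point of $D_\nu$ satisfies $\theta=(\sum_ia_i\Sigma_i^{-1})^{-1}\sum_ia_i\Sigma_i^{-1}x_i$ for some $a_i>0$. So it has norm at most $R/2$ and is interior to $B$. This replaces Proposition~\ref{prop:known}(iii).

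\emph{Derivatives in the data.} We now have $\nabla\log G_{\nu,i}=\Sigma_i^{-1}m_{\nu,i}$, and the Hessian of $\log G_{\nu,i}$ lies between $0$ and $\kappa^2dR^2I$. With $f_{h,i}=G_{h,i}/G_{\hpi,i}$, the Gaussian identity becomes
\[
f_{\theta_ah,i}=(m_{\hpi,i})_af_{h,i}+(\Sigma_i\nabla f_{h,i})_a.
\]
Thus $M$, $M_1$, $\beta$ and $b$ in Lemmas~\ref{lem:moments} and~\ref{lem:atoms} change only by factors depending on $d$ and $\kappa$.

\emph{Growth in $\theta$.} The kernels, their first two derivatives in $x$, and the ratios of two kernels are entire in $\theta$. They are bounded by $e^{CR^2}$ on polydiscs of radius $O(R)$, uniformly in $i$. Hence~\eqref{eq:taylor} and~\eqref{eq:lip} hold, one moment partition serves all observations, and Step~4 of Lemma~\ref{lem:atoms} is unchanged.

\emph{The small-ball estimate.} The functions $G_{T,i}$ are sums of quadratic polynomials times exponentials with exponents $\Sigma_i^{-1}t_j$, so~\eqref{eq:remez} applies. Moments are recovered using the polynomials $\exp(-\frac12\nabla^\top\Sigma_i\nabla)x^\alpha$ in place of $\mathrm{He}_\alpha$. These have mean $\theta^\alpha$ under $N(\theta,\Sigma_i)$ and coefficients at most $\Gamma$. The vector $v$ in Lemma~\ref{lem:smallball} now depends on $i$. The block argument uses only independence, the derivative bounds and~\eqref{eq:gradient} for each $i$, so it still applies.

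With these substitutions, the remaining arguments are unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bpr2006} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem{gj1995} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18 (1995), 131--148.
\bibitem{gls1993} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Second edition, Springer, 1993.
\bibitem{gupta2026} P.~Gupta and S.~Mukherjee. Certified algorithms for Gaussian location mixture NPMLEs via discretized gradient flows. arXiv:2611.19882, 2026.
\bibitem{hsw2026} Y.~Han, Y.~Shen, and Y.~Wu. Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566, 2026.
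\bibitem{jiang2026} H.~Jiang. Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures. arXiv:2610.01088, 2026.
\bibitem{koenker2014} R.~Koenker and I.~Mizera. Convex optimization, shape constraints, compound decisions, and empirical Bayes rules. \emph{J. Amer. Statist. Assoc.} 109 (2014), 674--685.
\bibitem{lindsay1993} B.~G.~Lindsay and K.~Roeder. Uniqueness of estimation and identifiability in mixture models. \emph{Canad. J. Statist.} 21 (1993), 139--147.
\bibitem{mccann1997} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{nazarov1994} F.~L.~Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{St. Petersburg Math. J.} 5 (1994), 663--717.
\bibitem{ps2025} Y.~Polyanskiy and M.~Sellke. Nonparametric MLE for Gaussian location mixtures: certified computation and generic behavior. arXiv:2503.20193, 2025.
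\bibitem{pw2020} Y.~Polyanskiy and Y.~Wu. Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244, 2020.
\bibitem{soloff2025} J.~A.~Soloff, A.~Guntuboyina, and B.~Sen. Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. \emph{J. R. Stat. Soc. Ser. B} 87 (2025), 1--32.
\bibitem{st2004} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51 (2004), 385--463.
\bibitem{wang2026} H.~Wang. Almost-sure uniqueness of the Gaussian location NPMLE. arXiv:2609.23903, 2026.
\bibitem{wuyang2020} Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48 (2020), 1981--2007.
\end{thebibliography}

\end{document}
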